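\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bZ}{\mathbb{Z}}

\title[Energy minimization and duality on M-matrices]{A short proof of energy minimization and duality on M-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit a theorem of Guzm\'an and Klivans on chip-firing with an integer M-matrix. It states that each equivalence class has exactly one energy minimizer, one $z$-superstable configuration and one critical configuration, that the first two agree, and that complementation exchanges $z$-superstable and critical configurations. We derive all of this from a single induction whose step is one inequality. No earlier result on chip-firing is assumed.
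\end{abstract}

\maketitle

\section{Introduction}

Chip-firing has been studied as a model of sandpiles \cite{BTW, Dhar}, as a game on graphs \cite{BLS}, and as a discrete theory of divisors \cite{BN}; see the books \cite{CP, Klivans}. Chips sit on the vertices of a graph with a sink, and a vertex that can afford to do so sends one chip along each outgoing edge. Configurations are sorted into classes modulo these moves, and each class has two distinguished members. The \emph{critical} one is what remains after a large pile has stabilized. The \emph{superstable} one cannot fire any collection of vertices without going into debt. Subtraction from the maximal stable configuration exchanges the two families.

For Eulerian directed graphs this duality is proved in \cite{HLMPPW}. For other directed graphs the collections must be allowed to contain repeats, which leads to $z$-superstability \cite{AB, PPW}. Gabrielov \cite{Gab} developed the theory of critical configurations with an arbitrary M-matrix in place of the Laplacian. Baker and Shokrieh \cite{BS} found that superstable configurations of undirected graphs minimize an energy.

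Guzm\'an and Klivans \cite{GK} joined these lines of work in the theorem stated in the abstract. They treat the minimizers by truncating a firing vector to its positive part and comparing energies. For one direction of the duality they rearrange a multiset of firings into a legal sequence. For the other they use either Gabrielov's uniqueness theorem or the least action principle.

Two later papers are closest to this one. Nguyen and Tran \cite{NT}, continuing \cite{Tran}, reprove the duality for directed graphs with a global sink. They also show that critical and superstable configurations are extreme for the order $\preceq$ used below. Their proof rests on the uniqueness of critical configurations and on a burning test by scripts. Alfaro, Valencia and Vargas \cite[Lemma 2.3]{AVV} deduce the extremality of critical configurations from the least action principle. They take stabilization and the uniqueness of critical configurations as known, and remark that their results extend to M-matrices.

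Our simplification is to prove extremality first, from the definition of an M-matrix alone. We put every state in debt and let debtors borrow until none is left. One induction shows both that this process stops and that it stops below every non-negative configuration of the class (Lemma~\ref{lem:borrow}). The end point is then the energy minimizer (Theorem~\ref{thm:energy}) and the $z$-superstable configuration (Theorem~\ref{thm:super}), and the complement of the process is the definition of a critical configuration (Theorem~\ref{thm:dual}). This removes the truncation, the rearrangement and the burning test, along with any separate proof of termination or of independence of the firing order. The uniqueness of critical configurations comes out as a corollary.

The ingredients are familiar, and we claim only their arrangement into this proof. Borrowing by debtors is the greedy strategy for the dollar game, whose relation to legal firing by complementation is known for graphs \cite{BN, CP}. The inequality in the induction is the one behind the least action principle; see \cite{FLP} and \cite[Lemma 4.13]{GK}. Least solutions of linear inequalities with this sign pattern are classical in optimization \cite{CV}.

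\section{M-matrices}\label{sec:M}

Inequalities between vectors or matrices are meant entrywise. In particular, $g<0$ means that every entry of $g$ is negative. We write $e_1,\dots,e_n$ for the standard basis.

\begin{definition}
An invertible $n\times n$ matrix $L$ is a (non-singular) \emph{M-matrix} if $L_{ij}\le 0$ for $i\ne j$ and $L^{-1}\ge 0$.
\end{definition}

Given the sign pattern, the existence of a non-negative inverse is equivalent to all eigenvalues having positive real part \cite{Plemmons}. We use this only to write $\det L$ in place of $|\det L|$.

Throughout, $L$ is an M-matrix with integer entries. The indices $1,\dots,n$ are called \emph{states}, and a \emph{configuration} is any vector in $\bZ^n$.

\begin{definition}
Configurations $f$ and $h$ are \emph{equivalent}, written $f\sim h$, if $h-f\in L\bZ^n$.
\end{definition}

The classes form the group $\bZ^n/L\bZ^n$, of order $\det L$. Adding an integer multiple of $(\det L)(1,\dots,1)$ therefore preserves the class. So every class contains some $g<0$ and some $f\ge 0$.

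\section{Energy minimization}

The \emph{energy} of a configuration $q$ is
\[
E(q)=\|L^{-1}q\|_2^2 .
\]
An \emph{energy minimizer} is a configuration $f\ge0$ with $E(f)\le E(h)$ for all $h\ge 0$ equivalent to $f$. The other energies of \cite{GK} are treated in the appendix.

It is easier to compare the vectors $L^{-1}q$ than their norms. Write
\[
f\preceq h \quad\text{if}\quad L^{-1}f\le L^{-1}h .
\]
This is a partial order. When $f\sim h$, it says that $h=f+Lz$ for an integer vector $z\ge0$.

\begin{definition}
A configuration $f\ge 0$ is \emph{least} if $f\preceq h$ for all $h\ge0$ equivalent to $f$.
\end{definition}

By antisymmetry, a class has at most one least configuration. To find it we use one move: in a configuration $h$, a state $i$ with $h_i<0$ may \emph{borrow}, which replaces $h$ by $h+Le_i$.

\begin{lemma}\label{lem:borrow}
Start from a configuration $g<0$ and borrow, in any order, for as long as possible. The process stops, and it stops at a least configuration. In particular, every class has exactly one least configuration.
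\end{lemma}

\begin{proof}
Take any $f\ge0$ equivalent to $g$. As the current configuration $h$ changes, follow the integer vector $z=L^{-1}(f-h)$. At the start $z=L^{-1}(f-g)\ge0$, because $L^{-1}\ge 0$. Suppose that $z\ge0$ and that state $i$ is about to borrow. The off-diagonal entries of $L$ are non-positive, so
\[
0<f_i-h_i=(Lz)_i\le L_{ii}z_i .
\]
Hence $z_i\neq0$, that is, $z_i\ge1$. The move replaces $z$ by $z-e_i$, which is again non-negative.

Thus $z$ stays non-negative while the sum of its entries drops by one at each move, and the process must stop. The final $h$ is non-negative, since no state can borrow, and $h\preceq f$, since $z\ge 0$. The choice of $f$ played no part in the process, so this $h$ is least.
\end{proof}

The first consequence is \cite[Theorem 3.4]{GK}.

\begin{theorem}\label{thm:energy}
Every class has exactly one energy minimizer, namely its least configuration.
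\end{theorem}

\begin{proof}
Let $f$ be least, and let $h\ge 0$ be another member of its class. Then $0\le L^{-1}f\le L^{-1}h$ and $L^{-1}f\ne L^{-1}h$, so $E(f)<E(h)$.
\end{proof}

\section{Chip-firing on M-matrices}

In a configuration $x$, a state $i$ with $x_i\ge L_{ii}$ may \emph{fire}, which replaces $x$ by $x-Le_i$. We recall the notions of stability in Section~\ref{sec:stable}. We then apply Lemma~\ref{lem:borrow} to $z$-superstable configurations in Section~\ref{sec:super} and to critical configurations in Section~\ref{sec:crit}.

\subsection{Stability}\label{sec:stable}

The definitions here and in Section~\ref{sec:crit} agree with those of \cite{GK}. Let $D^L$ be the vector with entries $L_{ii}-1$.

\begin{definition}
A configuration $x$ is \emph{stable} if no state can fire, that is, if $x\le D^L$.
\end{definition}

\begin{definition}
A configuration $f\ge0$ is \emph{$z$-superstable} if the only integer vector $z\ge0$ with $f-Lz\ge0$ is $z=0$.
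\end{definition}

\subsection{$z$-superstables and energy minimizers}\label{sec:super}

The next statement is \cite[Theorem 4.6]{GK}.

\begin{theorem}\label{thm:super}
A configuration $f\ge 0$ is $z$-superstable if and only if it is least, and hence if and only if it is the energy minimizer of its class.
\end{theorem}

\begin{proof}
If $f$ is least and $f-Lz\ge0$ with $z\in\bZ^n$, then $f\preceq f-Lz$, which says $z\le0$. So $f$ is $z$-superstable. Conversely, the least configuration in the class of $f$ has the form $f-Lz$ with an integer vector $z\ge0$. If $f$ is $z$-superstable, then $z=0$, and $f$ is least.
\end{proof}

\subsection{Duality with critical configurations}\label{sec:crit}

\begin{definition}
A configuration is \emph{critical} if it is stable and is reached by a sequence of firings from a configuration in which every state can fire.
\end{definition}

We obtain the two directions of the duality, \cite[Theorems 4.14 and 4.15]{GK}, together.

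\begin{theorem}\label{thm:dual}
A configuration $c$ is critical if and only if $D^L-c$ is $z$-superstable.
\end{theorem}

\begin{proof}
Under the substitution $h=D^L-x$ we have
\[
x_i\ge L_{ii}\iff h_i<0, \qquad\qquad D^L-(x-Le_i)=h+Le_i .
\]
So firing in $x$ is borrowing in $h$. By definition, then, $c$ is critical exactly when $D^L-c$ is the end point of a borrowing process started at some $g<0$. By Lemma~\ref{lem:borrow} every such end point is least. Every least configuration is such an end point, since we may start at any $g<0$ in its class. Now apply Theorem~\ref{thm:super}.
\end{proof}

\begin{corollary}
Every class contains exactly one energy minimizer, one $z$-superstable configuration and one critical configuration. There are $\det L$ configurations of each kind.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:energy}, \ref{thm:super} and \ref{thm:dual}, noting that $x\mapsto D^L-x$ permutes the $\det L$ classes.
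\end{proof}

\subsection{Graph Laplacians}

The transposed reduced Laplacian of a directed graph with a global sink is an M-matrix \cite[Section 13]{PS}, so the results above cover all such graphs. We close by running the proof on the graph of \cite[Example 4.17]{GK}.

\begin{example}
Let
\[
L=\begin{pmatrix}3&-1\\-3&2\end{pmatrix},\qquad D^L=(2,1).
\]
Start at $g=(-1,-1)$ and let the states $1,2,2$ borrow in turn. For comparison take $f=(1,1)$, which is equivalent to $g$.
\[
\begin{array}{l|cccc}
h & (-1,-1) & (2,-4) & (1,-2) & (0,0)\\
z=L^{-1}(f-h) & (2,4) & (1,4) & (1,3) & (1,2)\\
x=D^L-h & (3,2) & (0,5) & (1,3) & (2,1)
\end{array}
\]
The first row ends at the $z$-superstable configuration of the class. The second ends at a vector $z$ which shows that $f$ is not $z$-superstable. The third is a firing sequence which shows that $(2,1)$ is critical.
\end{example}

\section{Appendix}

The energy entered only through the inequality $E(f)<E(h)$ in the proof of Theorem~\ref{thm:energy}. Checking that inequality therefore extends the results to the other energies of \cite{GK}.

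\begin{theorem}
Theorems~\ref{thm:energy} and~\ref{thm:super} hold for each of the following energies:
\begin{enumerate}
\item $E(q)=\sum_i\phi_i\big((L^{-1}q)_i\big)$, where each $\phi_i$ is strictly increasing on $[0,\infty)$;
\item $E(q)=(L^{-1}q)^TG\,(L^{-1}q)$, where $G$ is symmetric positive definite and $GL^{-1}\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f$ be least and let $h\ge0$ be another member of its class, so that $h=f+Lz$ with $z\ge0$ and $z\ne0$. In case (1), $L^{-1}h=L^{-1}f+z$ and $L^{-1}f\ge0$. So in passing from $f$ to $h$ no term decreases and at least one increases. In case (2),
\[
E(h)-E(f)=z^TGz+2z^TGL^{-1}f>0. \qedhere
\]
\end{proof}

Case (1) contains the $p$-norm energies and both theorems in the appendix of \cite{GK}. Case (2), with $L$ symmetric and $G=L$, gives the energy of \cite{BS}.

Case (2) is mentioned without proof in Section 3 of the arXiv version of \cite{GK}, where the hypothesis reads $L^{-1}G\ge0$. The two hypotheses agree for symmetric $L$, but in general the order of the factors matters. For
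\[
L=\begin{pmatrix}1&-1\\-2&5\end{pmatrix},\qquad G=\begin{pmatrix}1&-2\\-2&10\end{pmatrix}
\]
we have $L^{-1}G=\operatorname{diag}(1,2)\ge0$. The configuration $f=(0,2)$ is $z$-superstable, because $f-Lz\ge0$ forces $z\le L^{-1}f=(2/3,2/3)$. Its energy is $28/9$, while the equivalent configuration $f+Le_1=(1,0)$ has energy $25/9$.

\end{document}
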